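\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\B{\mathbb B}
\def\F{\mathcal F}\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Convex Comparison of Nonlinear Sums of Gaussian Variables\\ with Applications to Additive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a sum of nonlinear functions of the coordinates of a Gaussian vector, the extreme eigenvalues of the correlation matrix are known to bound the effect of dependence on the variance. We show that the same two eigenvalues bound its effect on every even convex function of the sum, for summands in any separable Banach space. The comparison is two-sided and dimension-free, and the upper constant has the optimal order. It rests on a coupling in which, whatever the value of the Gaussian vector, each coordinate coincides exactly with that of an iid vector with probability bounded below. Applications are given to additive regression and to stationary sequences.
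\end{abstract}

\section{Introduction}

Sums of transformed dependent variables are usually studied by comparison with the independent case. Let $X\sim N(0,\Sigma)$ in $\R^p$, where $\Sigma$ is a correlation matrix with smallest eigenvalue $\lambda$ and largest eigenvalue $\Lambda$, and let $X'\sim N(0,I)$. For functions $f_j$ with $\E f_j(X_j)=0$, put
\[
S=\sum_{j=1}^p f_j(X_j),\qquad S'=\sum_{j=1}^p f_j(X_j').
\]
Guo and Zhang (2022) proved that for real square integrable $f_j$,
\begin{equation}\label{GZ}
\lambda\,\E (S')^2\le \E S^2\le \Lambda\,\E (S')^2 .
\end{equation}
For $p=2$ this is the formula of Gebelein (1941) and Lancaster (1957) for the Gaussian maximal correlation. Guo and Zhang used \eqref{GZ} to verify the population invertibility conditions of additive regression under Gaussian copula designs.

Most questions about $S$ involve more than its variance. They concern higher moments, the operator norm when the $f_j$ are matrices, or the supremum of $|S|$ over a class of functions. Each of these is an even convex function of a vector-valued sum. Our main result is that $\lambda$ and $\Lambda$ control all of them. There is an absolute constant $C_0$ such that
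\begin{equation}\label{main}
\E\,\Phi\Big(\frac{\sqrt\lambda}{C_0\Lambda}\,S'\Big)\ \le\ \E\,\Phi(S)\ \le\ \E\,\Phi\big(C_0\Lambda\,S'\big)
\end{equation}
for all centered integrable $f_j$ with values in a separable Banach space and all continuous even convex $\Phi\ge0$. Nothing is assumed about the smoothness of the $f_j$, the geometry of the space, or the decay of the correlations. Thus Rosenthal's inequality, matrix moment inequalities and bounds for empirical processes pass from independent to correlated Gaussian variables with no logarithmic loss. The order $\Lambda$ in the upper bound cannot be improved, nor can the power of $\lambda$ in the lower bound.

\subsection{Related inequalities}

For linear $f_j$, a comparison such as \eqref{main} is classical (Anderson, 1955). Van Handel (2025) extended its upper half to subgaussian vectors. For nonlinear $f_j$, the result closest to ours besides \eqref{GZ} is that of Chen, Dafnis and Paouris (2015), whose H\"older and reverse H\"older inequalities bound $\E e^{S}$ for real $S$ in terms of $\lambda$ and $\Lambda$.

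Gebelein's inequality was used by Be\'ska and Ciesielski (2006) and Veraar (2009) to obtain inequalities and strong laws for Gaussian functionals. Bryc and Smole\'nski (1993) proved moment inequalities under a maximal correlation condition, and Milesis and Zheng (2026) recently proved $L^p$ maximal inequalities for functions of Gaussian variables. Infinite-dimensional central limit theorems were obtained under bracketing conditions by Arcones (1994) and in Hilbert space by D\"uker and Zoubouloglou (2024). We know of no earlier dimension-free comparison of $\E\|S\|$ with $\E\|S'\|$ for arbitrary norms and arbitrary $f_j$.

\subsection{Exact agreement with an iid vector}

Inequality \eqref{GZ} comes from the orthogonality of Hermite polynomials. We derive \eqref{main} from a structural property of Gaussian vectors: $X$ and $X'$ can be coupled so that, almost surely and for every $j$,
\begin{equation}\label{agree}
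\P\{X_j=X_j'\mid X\}\ge c/\Lambda,\qquad \P\{X_j=X_j'\mid X'\}\ge c/\Lambda .
\end{equation}

The difficulty is that \eqref{agree} must hold even at very unlikely values of $X$. Two positively correlated coordinates are far more likely to be large together than two independent ones, so on that event they can seldom both be matched. We first use a sequential coupling, in the manner of Marton (1996), in a random order that tends to visit large coordinates first. We then show that its failures are so rare that a second coupling, built by an entropy argument, matches each of them with constant conditional probability. The paving theorem of Marcus, Spielman and Srivastava (2015) reduces everything to $\Sigma$ near the identity.

\subsection{Paper organization}

Section 2 derives \eqref{main} from \eqref{agree} and treats its sharpness and first consequences. Section 3 gives applications to additive models. Section 4 constructs the coupling. Three auxiliary lemmas are proved in the Appendix. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and we do not optimize them.

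\section{Nonlinear Sums of Gaussian Variables}

Let $\B$ be a separable Banach space. For integrable $\B$-valued random variables, write $U\preceq V$ if $\E\Phi(U)\le\E\Phi(V)$ for every continuous even convex $\Phi:\B\to[0,\infty)$. By convexity,
\begin{equation}\label{rules}
\E[V\mid\mathcal G]\preceq V,\qquad\text{and}\qquad U_i\preceq a_iV\ (a_i>0)\ \Longrightarrow\ \sum_i\pm U_i\preceq\Big(\sum_i a_i\Big)V .
\end{equation}
Also $aV\preceq bV$ for $0\le a\le b$. Throughout, $\eps_j$ are iid uniform signs independent of all other variables.

Let $\xi,\xi'$ be random $p$-vectors whose coordinates may take a special blank value $\dagger$. We write $\xi\to_a\xi'$ if they can be coupled so that for every $j$
\[
\P\{\xi_j'=\xi_j\mid\xi\}\ge a\quad\text{almost surely on }\{\xi_j\ne\dagger\}.
\]
Blanks will occur only in Section 4. The next two lemmas are proved in the Appendix. The first is a form of the paving theorem, and the second turns agreement into convex comparison.

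\begin{lemma}\label{paving}
For $0<\delta\le1$, the set $\{1,\dots,p\}$ can be partitioned into at most $C\delta^{-3}\Lambda$ blocks $P$ with $\|\Sigma_{P,P}-I\|\le\delta$ in operator norm.
\end{lemma}

\begin{lemma}\label{transfer}
Let $\xi\to_a\xi'$ be real random vectors and let $M=(M_1,\dots,M_p)$ be independent of them. For $\B$-valued functions $g_j$ that make the sums integrable,
\[
a\sum_j\eps_jg_j(\xi_j,M_j)\preceq\sum_j\eps_jg_j(\xi_j',M_j).
\]
\end{lemma}

\begin{theorem}\label{th1}
There is an absolute constant $C_0\ge1$ with the following property. Let $X\sim N(0,\Sigma)$, where $\Sigma$ is a correlation matrix with extreme eigenvalues $0\le\lambda\le\Lambda$, and let $X'\sim N(0,I)$. For all Borel $f_j:\R\to\B$ with $\E\|f_j(X_j)\|<\infty$ and $\E f_j(X_j)=0$,
\[
\frac{\sqrt\lambda}{C_0\Lambda}\sum_{j=1}^pf_j(X_j')\ \preceq\ \sum_{j=1}^pf_j(X_j)\ \preceq\ C_0\Lambda\sum_{j=1}^pf_j(X_j').
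\]
\end{theorem}

\begin{proof}
We use Theorem \ref{th2} of Section 4, which states that $X\to_{c/\Lambda}X'$ and $X'\to_{c/\Lambda}X$. Let $X''$ be an independent copy of $X'$ and put $D_0=\sum_j\eps_j\{f_j(X_j')-f_j(X_j'')\}$. Removing the signs does not change the law of $D_0$, so \eqref{rules} gives
\begin{equation}\label{sym}
S'\preceq D_0,\qquad \sum_j\eps_jf_j(X_j')\preceq D_0\preceq 2S'.
\end{equation}

\emph{Upper bound.} Apply Lemma \ref{paving} with $\delta=1/2$. There are at most $C\Lambda$ blocks, and $\sum_{j\in P}f_j(X_j')\preceq S'$ for each of them. By \eqref{rules}, it suffices to prove $S\preceq CS'$ when $I/2\le\Sigma\le3I/2$.

Take independent vectors
\[
Y\sim N(0,\Sigma-I/2),\qquad Z,Z^*\sim N(0,I/2),\qquad \widetilde Z\sim N(0,3I/2-\Sigma),
\]
and let $X=Y+Z$. The vector $Y+\widetilde Z$ is standard Gaussian, and $\widetilde Z_j$ has the same law as $Z_j$. Hence
\[
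\E[S\mid Y]=\E\Big[\sum_jf_j(Y_j+\widetilde Z_j)\Bigm| Y\Big]\preceq S'.
\]
The remainder $S-\E[S\mid Y]$ is the conditional expectation of $\sum_j\{f_j(Y_j+Z_j)-f_j(Y_j+Z_j^*)\}$ given $(Y,Z)$. Given $Y$, the terms of this sum are independent and symmetric, so signs may be inserted. By \eqref{rules}, Theorem \ref{th2}, Lemma \ref{transfer} and \eqref{sym},
\[
S-\E[S\mid Y]\preceq 2\sum_j\eps_jf_j(X_j)\preceq C\sum_j\eps_jf_j(X_j')\preceq 2CS'.
\]
Adding the two parts proves the upper bound.

\emph{Lower bound.} Assume $\lambda>0$. Let $k=\lceil2/\sqrt\lambda\rceil$, $\theta=\pi/(2k)$ and $\rho=\cos\theta$. Then $\rho\ge1/2$ and $1-\rho\le\theta^2/2\le\lambda$. We may therefore write $X=\sqrt\rho\,Y+\sqrt{1-\rho}\,Z$, where $Z\sim N(0,I)$ and $Y$ is an independent Gaussian vector with unit variances and $\Cov(Y)\le2\Lambda I$. With an independent copy $Z^*$ of $Z$, set $M_j=(Z_j,Z_j^*)$ and
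\[
g_j(y,M_j)=f_j\big(\sqrt\rho\,y+\sqrt{1-\rho}\,Z_j\big)-f_j\big(\sqrt\rho\,y+\sqrt{1-\rho}\,Z_j^*\big).
\]
By conditional symmetry, $\sum_j\eps_jg_j(Y_j,M_j)$ has the law of $\sum_jg_j(Y_j,M_j)$, which is a difference of two copies of $S$. Let $Y'\sim N(0,I)$ be independent of $M$. Since $Y'\to_{c/\Lambda}Y$, Lemma \ref{transfer} yields
\[
D:=\sum_j\eps_jg_j(Y_j',M_j)\preceq C\Lambda S .
\]
We finish with the rotation argument of Maurey and Pisier (Pisier, 1986). Put $U^i=\cos(i\theta)X'+\sin(i\theta)X''$, so that $U^0=X'$ and $U^k=X''$. For each $i$, the pairs $(U_j^{i-1},U_j^i)$, $j\le p$, are iid standard bivariate normal with correlation $\rho$. Thus every inner sum in
\[
D_0=\sum_{i=1}^k\sum_j\eps_j\{f_j(U_j^{i-1})-f_j(U_j^i)\}
\]
has the law of $D$. It follows that $S'\preceq D_0\preceq kD\preceq C\Lambda\lambda^{-1/2}S$.
\end{proof}

\subsection{Sharpness}

Let $f(x)=\sgn(x)I\{|x|>t\}$ and $q=\P\{|X_1|>t\}$.

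\emph{The upper constant must be at least $\Lambda$.} Take $X_1=\dots=X_p$, so that $\Lambda=p$, and take $f_j=f$. For $0<K<p$ and $\Phi(u)=(|u|-K)_+$ we have $\E\Phi(S)=(p-K)q$, whereas $\E\Phi(KS')=O(q^2)$ as $q\to0$. The factor $\sqrt\Lambda$ suggested by \eqref{GZ} is therefore too small.

\emph{The lower constant must involve both eigenvalues.} Linear $f_j$ and $\Phi(u)=u^2$ show that it is at most $\sqrt\lambda$. Now let all off-diagonal correlations be $1/2$, so that $\lambda=1/2$. Choose $q=1/p$ and let $f_j$ be $f$ times the $j$th unit vector of $\ell_\infty^p$. Then $\E\|S'\|\ge1-1/e$. On the other hand $\E\|S\|=\P\{\max_j|X_j|>t\}\to0$, because $t\sim\sqrt{2\log p}$ and $\max_j|X_j|\sim\sqrt{\log p}$ in probability. We have not determined the best dependence of the lower constant on $\Lambda$.

\emph{Pairwise normality, which suffices for \eqref{GZ}, does not suffice here.} Let $p=2^k-1$. For nonempty $J\subset\{1,\dots,k\}$ put $X_J=|G_J|\prod_{i\in J}\eps_i$, with iid standard normal $G_J$. These variables are standard normal and pairwise independent. With $f_J=\sgn$, we have $\E S^4\ge p^4/(p+1)$ and $\E(S')^4\le3p^2$.

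\subsection{Hidden Gaussian vectors}

Following Guo and Zhang (2022), call $X$ \emph{hidden Gaussian} if $X_j=T_j(Z_j)$ for measurable maps $T_j$ and a vector $Z\sim N(0,\Sigma)$ with unit variances. This includes all Gaussian copula models. Let $X'$ have independent coordinates with the same marginals as $X$, and put
\[
\kappa=\sqrt\lambda/(C_0\Lambda)\le1,
\]
where $\lambda,\Lambda$ are the extreme eigenvalues of $\Sigma$.

\begin{corollary}\label{class}
Let $X$ be hidden Gaussian. Let $\F$ be a countable class of additive functions $f(x)=\sum_jf_j(x_j)$ with centered integrable components. For every nondecreasing convex $\psi:[0,\infty)\to[0,\infty)$,
\[
\E\,\psi\Big(\kappa\sup_{f\in\F}|f(X')|\Big)\le\E\,\psi\Big(\sup_{f\in\F}|f(X)|\Big)\le\E\,\psi\Big(C_0\Lambda\sup_{f\in\F}|f(X')|\Big).
\]
\end{corollary}

\begin{proof}
For finite $\F$, apply Theorem \ref{th1} to $Z$ with $\B=\ell_\infty(\F)$. The general case follows by monotone convergence.
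\end{proof}

In particular, $\kappa\|S'\|_{L_q}\le\|S\|_{L_q}\le C_0\Lambda\|S'\|_{L_q}$ for all $q\ge1$, with constants independent of $q$. The same holds for maxima of partial sums.

\subsection{Stationary processes}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary Gaussian sequence with standard normal marginals and autocorrelation $\rho(t)=(2\pi)^{-1}\int_{-\pi}^\pi e^{itu}g(u)\,du$. Write $\mathbb G_nf=n^{-1/2}\sum_{t=1}^n\{f(X_t)-\E f(X_t)\}$, and let $\mathbb G_n'$ be the same process for an iid standard normal sequence.

\begin{corollary}
Suppose $0\le\lambda\le g\le\Lambda<\infty$. For every countable class $\F$ of integrable functions and every $n$,
\[
\frac{\sqrt\lambda}{C_0\Lambda}\,\E\sup_\F|\mathbb G_n'f|\le\E\sup_\F|\mathbb G_nf|\le C_0\Lambda\,\E\sup_\F|\mathbb G_n'f| .
\]
If $\sum_t|\rho(t)|<\infty$ and $\F$ is a Donsker class for $N(0,1)$, then $\mathbb G_n$ converges weakly in $\ell_\infty(\F)$ to a tight Gaussian process.
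\end{corollary}

\begin{proof}
The eigenvalues of $(\rho(s-t))_{s,t\le n}$ lie in $[\lambda,\Lambda]$, so the inequalities follow from Corollary \ref{class}. A Donsker class is totally bounded in the standard deviation semimetric $d$, and satisfies
\[
\E\sup_{d(f,h)<\delta_n}|\mathbb G_n'(f-h)|\to0\quad\text{whenever }\delta_n\to0
\]
(van der Vaart and Wellner, 1996, Corollary 2.3.12). The upper inequality transfers this equicontinuity to $\mathbb G_n$. When $\rho$ is summable, $\mathbb G_nf$ is asymptotically normal for every square integrable $f$ (Breuer and Major, 1983). This gives convergence of the finite-dimensional distributions.
\end{proof}

\section{Applications to Additive Models}

Consider the regression model $y_i=\sum_{j}f_j(X_{i,j})+\sigma_i$, $i\le n$. The rows $X_{i,\cdot}$ are iid copies of a hidden Gaussian vector $X$, and the errors $\sigma_i$ are independent of the design. The analysis of least squares and penalized estimators has two stochastic ingredients: an upper bound for the noise process and a lower bound for the sample norm. Inequality \eqref{GZ} provides the population version of the second. Theorem \ref{th1} reduces both sample problems to calculations for a design $X_{i,j}'$ with independent covariates and the same marginals. Below, $\F$ is as in Corollary \ref{class}.

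\subsection{The noise process}

\begin{corollary}\label{noise}
Let $N_n=\sup_\F|n^{-1}\sum_i\sigma_if(X_{i,\cdot})|$, and define $N_n'$ in the same way from the independent design. For every nondecreasing convex $\psi:[0,\infty)\to[0,\infty)$,
\[
\E\psi(\kappa N_n')\le\E\psi(N_n)\le\E\psi(C_0\Lambda N_n').
\]
\end{corollary}

\begin{proof}
The $np$ entries of the design form a hidden Gaussian vector with the same $\lambda$ and $\Lambda$. Apply Corollary \ref{class} conditionally on the errors.
\end{proof}

Thus every additive class, however it is localized or constrained, has Rademacher and Gaussian complexities of the same order under the two designs.

\subsection{Sample invertibility and restricted eigenvalues}

Let $h(u)=u^2$ for $|u|\le1$ and $h(u)=2|u|-1$ otherwise. Define two quantities that involve only the independent design:
\[
Q'=\inf_\F\E h(f(X')),\qquad R_n'=\E\sup_\F\Big|\frac1n\sum_i\eps_if(X'_{i,\cdot})\Big|.
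\]
Let $P_n$ denote the average over the rows of the dependent design. The proof below is a variant of the small-ball argument of Mendelson (2015).

\begin{corollary}
If $\lambda>0$ and $Q'>0$, then
\[
\P\Big\{\inf_\F P_n(f-P_nf)^2\ge\frac{\kappa^2Q'}2\Big\}\ge1-\frac{C\Lambda^3R_n'}{\lambda Q'} .
\]
\end{corollary}

\begin{proof}
The function $h$ is even, convex and $2$-Lipschitz, with $h(u)\le u^2$ and $h(\kappa u)\ge\kappa^2h(u)$. The lower bound of Theorem \ref{th1} gives $\E h(f(X))\ge\kappa^2Q'$. Hence $P_n(f-P_nf)^2\ge\kappa^2Q'-T$ for all $f\in\F$, where
\[
T=\sup_\F|P_nh(f)-\E h(f(X))|+2\sup_\F|P_nf|.
\]
By symmetrization and contraction (Ledoux and Talagrand, 1991, Theorem 4.12), $\E T$ is at most $12$ times the Rademacher complexity under the dependent design. Corollary \ref{noise} gives $\E T\le12C_0\Lambda R_n'$, and Markov's inequality completes the proof.
\end{proof}

Taking for $\F$ a dense subset of the unit sphere of a space of additive functions gives the sample invertibility condition. Intersecting the sphere with the cone determined by a penalty gives the sample restricted eigenvalue condition. For a well-conditioned $\Sigma$, each holds with probability tending to one whenever $Q'$ is bounded below and $R_n'\to0$.

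\section{Coupling with iid Gaussian Variables}

\begin{theorem}\label{th2}
Let $X\sim N(0,\Sigma)$, where $\Sigma$ is a possibly singular correlation matrix with largest eigenvalue $\Lambda$, and let $X'\sim N(0,I)$. Then $X\to_{c/\Lambda}X'$ and $X'\to_{c/\Lambda}X$.
\end{theorem}

An equal mixture of the two couplings gives \eqref{agree}. The order $1/\Lambda$ is optimal, since at most one coordinate can agree when $X_1=\dots=X_p$.

We use the \emph{maximal coupling} of two densities $g$ and $h$ several times. Given $U$ with density $g$, it sets $V=U$ with probability $\min\{1,h(U)/g(U)\}$, and otherwise draws $V$ from the density proportional to $(h-g)_+$. Then $V$ has density $h$.

\subsection{A covering lemma}

The next lemma says that a sufficiently rare random configuration can be partly covered by an independent one. It is in the spirit of the results on spread measures and selector processes of Frankston, Kahn, Narayanan and Park (2021) and Park and Pham (2024). Hiding a configuration in independent noise is an idea taken from Mossel, Niles-Weed, Sun and Zadik (2025). The reduction to weights is the duality used for contention resolution by Chekuri, Vondr\'ak and Zenklusen (2014).

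Let $\Omega$ be a countable set of labels with masses $m_\omega>0$ and $\sum_\omega m_\omega\le1/2$. Let $\eta^\circ$ have $p$ iid coordinates, each equal to $\omega$ with probability $m_\omega$ and blank otherwise. For $B\subset\{1,\dots,p\}\times\Omega$, put $m(B)=\sum_{(j,\omega)\in B}m_\omega$.

\begin{lemma}\label{cover}
Let $\eta$ be a random vector in $(\Omega\cup\{\dagger\})^p$, and let $d_\omega\ge1+\log(1/m_\omega)$. Suppose that for some $\beta,K>0$ and all finite $B$,
\begin{equation}\label{hyp}
\log\E\exp\Big(\beta\sum_{(j,\omega)\in B}d_\omega I\{\eta_j=\omega\}\Big)\le Km(B).
\end{equation}
Then $\eta\to_a\eta^\circ$ with $a=\beta/\{6(1+\beta+K)\}$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega$ is finite. As the coupling varies, the array of probabilities $\P\{\eta=z,\eta_j^\circ=z_j\}$, indexed by the pairs $(z,j)$ with $z_j\ne\dagger$, ranges over a compact convex set. By the separation theorem, it suffices to prove the following. For any weights $u_j=u_j(\eta)\ge0$ that vanish when $\eta_j=\dagger$, some coupling satisfies
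\begin{equation}\label{dual}
\E\sum_ju_jI\{\eta_j^\circ=\eta_j\}\ge a\,\E\sum_ju_j .
\end{equation}
When $u_j>0$, define the level $k_j\in\mathbb Z$ by $2^{-k_j}\le u_j/d_{\eta_j}<2^{1-k_j}$. Only finitely many levels occur. List the triples $i=(k,j,\omega)$ with these levels in nondecreasing order of $k$, and let $A_i=\{k_j=k,\ \eta_j=\omega\}$.

\emph{Step 1: one independent indicator for each triple.} We draw indicators $N_i$ in order, using fresh randomness each time. Let $\pi_i=\P\{A_i\mid N_{<i}\}$ and $q_i=\min(\pi_i,m_\omega)$. Given $\eta$ and $N_{<i}$, set $N_i=1$ with probability
\[
q_i/\pi_i\quad\text{on }A_i,\qquad (m_\omega-q_i)/(1-\pi_i)\quad\text{off }A_i .
\]
Then $\P\{N_i=1\mid N_{<i}\}=m_\omega$, so the $N_i$ are independent. Also $\P\{A_i,N_i=1\mid N_{<i}\}=q_i$.

Consider the likelihood ratio of $N_i$ given $(\eta,N_{<i})$ with respect to its Bernoulli$(m_\omega)$ law. It is at most $1/m_\omega$ on $A_i\cap\{N_i=1\}$, at most $1$ on $A_i^c\cap\{N_i=1\}$, and at most $1/(1-q_i)$ on $\{N_i=0\}$. Since $1-m_\omega\le1-q_i$ and $-(1-q)\log(1-q)\le q$, the conditional mutual information satisfies
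\begin{equation}\label{info}
\mathcal I(\eta;N_i\mid N_{<i})\le\{1+\log(1/m_\omega)\}\,\E q_i\le d_\omega\E q_i .
\end{equation}

Fix $\ell\in\mathbb Z$ and put
\[
\alpha_\ell=\sum_{i:\,k\le\ell}d_\omega\P(A_i),\qquad\gamma_\ell=\sum_{i:\,k\le\ell}d_\omega\E q_i .
\]
Let $N^{\ell}$ be the collection of indicators with $k\le\ell$. By \eqref{info} and the chain rule, $\mathcal I(\eta;N^\ell)\le\gamma_\ell$. Let $B$ be the set of pairs $(j,\omega)$ such that $\pi_{(k,j,\omega)}>m_\omega$ for some $k\le\ell$. This set is a function of $N^\ell$. Moreover $\E m(B)\le\gamma_\ell$, because $q_i=m_\omega$ for such triples and $d_\omega\ge1$. The entropy inequality $\E_QF\le D(Q\|P)+\log\E_Pe^F$, applied to the law $Q$ of $\eta$ given $N^\ell$, together with \eqref{hyp} gives
\[
\beta\,\E\sum_{(j,\omega)\in B}d_\omega I\{\eta_j=\omega\}\le\mathcal I(\eta;N^\ell)+K\E m(B)\le(1+K)\gamma_\ell .
\]
If $k\le\ell$ and $(j,\omega)\notin B$, then $A_i$ forces $N_i=1$. Hence $\alpha_\ell\le\gamma_\ell+(1+K)\gamma_\ell/\beta$, that is, $\gamma_\ell\ge6a\alpha_\ell$. Multiplying by $2^{-\ell}$ and summing over $\ell\in\mathbb Z$, we obtain
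\begin{equation}\label{step1}
\sum_i2^{-k}d_\omega\P\{A_i,N_i=1\}\ge6a\sum_i2^{-k}d_\omega\P(A_i)\ge3a\,\E\sum_ju_j .
\end{equation}

\emph{Step 2: merging the indicators.} Group the $N_i$ into $p$ independent blocks according to $j$. We replace the blocks one at a time by variables $\eta_j^\circ$. At the $j$th replacement, let $\mathcal H$ be generated by the other $p-1$ current blocks. Fix $\omega$ and put $p_k=\P\{A_{(k,j,\omega)}\mid\mathcal H\}$. Since block $j$ is independent of $\mathcal H$,
\begin{equation}\label{merge}
\sum_k2^{-k}\P\{A_{(k,j,\omega)},N_{(k,j,\omega)}=1\mid\mathcal H\}\le\sum_k2^{-k}\min(p_k,m_\omega).
\end{equation}
Form an event $F_\omega$ by taking the events $A_{(k,j,\omega)}$ in increasing order of $k$, until their conditional probability reaches $m_\omega$ or they are exhausted. If necessary, take only a randomized part of the last one. Let $V_\omega=\E[2^{-k_j}I_{F_\omega}\mid\mathcal H]$.

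If the events are exhausted, the right side of \eqref{merge} is at most $V_\omega$. If the procedure stops at level $k^*$, the terms with $k<k^*$ sum to at most $V_\omega$, and the others to at most $2^{1-k^*}m_\omega\le2V_\omega$. In both cases \eqref{merge} is at most $3V_\omega$.

The events $F_\omega$ are disjoint and $\P\{F_\omega\mid\mathcal H\}\le m_\omega$. We can therefore set $\eta_j^\circ=\omega$ on $F_\omega$, and randomize elsewhere so that $\eta_j^\circ$ has the prescribed law given $\mathcal H$. The blocks remain independent, and the joint law of $\eta$ and the other blocks is unchanged. After $p$ replacements, the left side of \eqref{dual} is at least one third of the left side of \eqref{step1}. This proves \eqref{dual}.

For countable $\Omega$, blank out the labels outside a finite set $\Omega_0$, apply the finite case, and restore the two vectors independently from their conditional laws. This gives $\P\{\eta=z,\eta_j^\circ=z_j\}\ge a\P\{\eta=z\}$ whenever $z_j\in\Omega_0$. Couplings with fixed marginals are tight, so we may pass to a subsequential limit as $\Omega_0\uparrow\Omega$.
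\end{proof}

\subsection{A sequential coupling and its failures}

Fix $\tau=10^{-4}$ and $\delta=\tau/10$, and assume in this subsection that $\|\Sigma-I\|\le\delta$. The matrix $\Delta=2(\Sigma-I)$ has zero diagonal and norm at most $2\delta$. Take independent $Z\sim N(0,I)$ and $Y\sim N(0,I+\Delta)$. Order the indices by decreasing $b_j=\lfloor|Z_j|\rfloor$, breaking ties by index, and let $H_j$ be the set of indices before $j$. Put
\[
\mu_j=\E[Y_j\mid Z,Y_{H_j}],\qquad v_j=\Var(\mu_j\mid Z).
\]
Let $\phi$ be the $N(0,1)$ density and $\phi_j$ the $N(\mu_j,1-v_j)$ density. Obtain $Y_j'$ from $Y_j$ by the maximal coupling of $\phi_j$ and $\phi$, with fresh randomness for each $j$.

Let $\mathcal H_j$ be generated by $Z$ and $(Y_k,Y_k')_{k\in H_j}$. Given $\mathcal H_j$, the variables $Y_j$ and $Y_j'$ have densities $\phi_j$ and $\phi$. Thus $Y'\sim N(0,I)$ is independent of $Z$, and
\[
Z+Y\overset d=\sqrt2X,\qquad Z+Y'\overset d=\sqrt2X'.
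\]
To treat both directions of Theorem \ref{th2} together, let $W$ be either $Y$ or $Y'$. In both cases,
\begin{equation}\label{fail}
\P\{W_j\in dy,\ Y_j\ne Y_j'\mid\mathcal H_j\}\le|\phi_j(y)-\phi(y)|\,dy .
\end{equation}
The regression formula $v_j=\Delta_{j,H_j}(I+\Delta_{H_j,H_j})^{-1}\Delta_{H_j,j}$ gives
\begin{equation}\label{vj}
v_j\le2s_j\le8\delta^2\le\tau^2/8,\qquad\text{where }s_j=\sum_k\Delta_{jk}^2I\{|Z_k|\ge b_j\}.
\end{equation}
The order was chosen to make $s_j$ typically very small when $|Z_j|$ is large. Given $Z$, the vector $\mu$ is centered Gaussian, and $Y-\mu$ has independent coordinates with variances at most one. Therefore
\begin{equation}\label{covmu}
\Cov(\mu\mid Z)\le2(I+\Delta)+2I\le6I .
\end{equation}

We now attach labels to the failures. Let $\Omega=\{(n,l)\in\mathbb Z^2:n\ge1,\ |l|\le2n^2\}$. For $\omega=(n,l)$ put
\[
x_\omega=l/n,\qquad J_\omega=[x_\omega,x_\omega+2/n],\qquad m_\omega=c_0\exp(-x_\omega^2/4-\tau n^2),
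\]
where $c_0$ makes $\sum_\omega m_\omega=1/2$. Note that $m_\omega\ge c_0e^{-2n^2}$. Define
\[
n_j=1+\lfloor\max(|Z_j|,|W_j|)\rfloor,\qquad l_j=\lfloor n_jZ_j\rfloor+\lfloor n_jW_j\rfloor,
\]
so that $Z_j+W_j\in J_{(n_j,l_j)}$. Set $\eta_j=(n_j,l_j)$ if $Y_j\ne Y_j'$, and $\eta_j=\dagger$ otherwise. To verify \eqref{hyp} for $\eta$ we need the following bound, proved in the Appendix.

\begin{lemma}\label{tail}
Let $G$ be a centered Gaussian vector with $\Cov(G)\le6I$ and $\Var(G_j)\le\sigma^2$. For $t_j\in(0,\infty]$,
\[
\log\E\exp\Big(\frac1{300}\sum_jG_j^2I\{|G_j|\ge t_j\}\Big)\le2\sum_je^{-0.48\,t_j^2/\sigma^2}.
\]
\end{lemma}

\begin{lemma}\label{rare}
For every finite $B\subset\{1,\dots,p\}\times\Omega$,
\[
\log\E\exp\Big(c\sum_jn_j^2I\{(j,\eta_j)\in B\}\Big)\le Cm(B).
\]
\end{lemma}

\begin{proof}
Call $T\ge0$ \emph{controlled} if $\log\E e^{cT}\le Cm(B)$ for some absolute $c,C$. By H\"older's inequality, a sum of a fixed number of controlled variables is controlled. Split $B$ according to the label into
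\[
B^1:\ n\le10;\qquad B^2:\ n>10,\ |x_\omega|\le5n/4;\qquad B^3:\ n>10,\ |x_\omega|>5n/4 .
\]
We divide the sum into four parts and show that each is controlled.

\emph{Part 1: labels in $B^1$.} Their contribution is at most $100|B^1|\le Cm(B)$.

\emph{Part 2: labels in $B^2$.} Let $t_j$ be the least $n$ occurring with $j$ in $B^2$, with $t_j=\infty$ if there is none. If $(j,\eta_j)\in B^2$, then $|G_j|\ge n_j-1$ for $G=Z$ or $G=W$. The contribution is thus at most
\[
4\sum_{G\in\{Z,W\}}\sum_jG_j^2I\{|G_j|\ge t_j-1\}.
\]
On $B^2$ we have $m_\omega\ge c_0e^{-0.4n^2}\ge ce^{-0.48(n-1)^2}$. Lemma \ref{tail} with $\sigma=1$ shows that both sums over $j$ are controlled.

\emph{Part 3: labels in $B^3$ with $|\mu_j|>\tau n_j$.} Now let $t_j$ be the least $n$ occurring with $j$ in $B^3$. The contribution is at most $\tau^{-2}\sum_j\mu_j^2I\{|\mu_j|\ge\tau t_j\}$. By \eqref{vj} and \eqref{covmu}, Lemma \ref{tail} applies given $Z$ with $\sigma^2=\tau^2/8$. Its right side is $2\sum_je^{-3.84t_j^2}\le Cm(B)$.

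\emph{Part 4: labels in $B^3$ with $|\mu_j|\le\tau n_j$.} Put $\zeta_j=n_j^2I\{(j,\eta_j)\in B^3,\ |\mu_j|\le\tau n_j\}$. Suppose that $\eta_j=\omega=(n,l)$ and $(j,\omega)\in B^3$. Then $|Z_j|,|W_j|<n$ and $Z_j+W_j\in J_\omega$. It follows that
\[
|Z_j|\ge n/4-2/n\ge n/5,\qquad W_j^2\ge(x_\omega-Z_j)^2-5 .
\]
Differentiating the $N(s\mu_j,1-sv_j)$ density in $s\in[0,1]$ shows that, for $|y|\le n$ and $|\mu_j|\le\tau n$,
\[
|\phi_j(y)-\phi(y)|\le Cn^2(|\mu_j|+v_j)\,e^{-y^2/2+\tau n^2}.
\]
Insert this in \eqref{fail} and use $n^2\le Ce^{\tau n^2}$. We get $\E[e^{\tau\zeta_j}\mid\mathcal H_j]\le1+\psi_j$, where $\psi_j=C(|\mu_j|+v_j)w_j$ and
\[
w_j=\sum_{\omega:\,(j,\omega)\in B^3}\exp\Big\{3\tau n^2-\frac{(x_\omega-Z_j)^2}2\Big\}I\{n/5\le|Z_j|<n\}.
\]
Since $\psi_j$ is $\mathcal H_j$-measurable, $\exp\sum_j(\tau\zeta_j-\psi_j)$ has mean at most one. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mart}
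\Big(\E\exp\frac\tau2\sum_j\zeta_j\Big)^2\le\E\exp\sum_j\psi_j .
\end{equation}

We record two bounds for $w_j$, which depends only on $Z_j$. Let $r_j=e^{-Z_j^2/100}$. In each nonzero term of $w_j$ we have $|x_\omega-Z_j|\ge n/4$, so the term is at most $e^{-0.03n^2}$. There are at most $5n^2$ labels for each $n>|Z_j|$, and hence
\begin{equation}\label{w1}
w_j\le Cr_j^2 .
\end{equation}
Next, $r_j\le e^{-4\tau n^2}$ when $|Z_j|\ge n/5$, and $\E e^{-(x-Z_j)^2/2}\le e^{-x^2/4}$. Thus $T_1=\sum_jw_jr_j$ satisfies
\begin{equation}\label{w2}
\E T_1\le\sum_{(j,\omega)\in B^3}e^{-\tau n^2-x_\omega^2/4}\le Cm(B).
\end{equation}

Given $Z$, the sum $\sum_jw_j|\mu_j|$ has mean at most $\sum_jw_j\sqrt{v_j}$. By \eqref{covmu}, it is a function of a standard Gaussian vector with squared Lipschitz constant at most $6\sum_jw_j^2$. Gaussian concentration, \eqref{vj}, \eqref{w1} and the inequality $\sqrt{s_j}\le r_j+s_j/r_j$ give
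\begin{equation}\label{cond}
\log\E\Big[\exp\sum_j\psi_j\Bigm|Z\Big]\le C\sum_j(w_j\sqrt{s_j}+w_j^2)\le C(T_1+T_2),
\end{equation}
where
\[
T_2=\sum_{j\ne k}\Delta_{jk}^2\frac{w_j}{r_j}I\{|Z_k|\ge b_j\}.
\]

For independent variables $U_i\in[0,L]$ we have $\log\E\exp\sum_iU_i\le e^L\sum_i\E U_i$. By \eqref{w1} and \eqref{w2}, it follows that $\log\E e^{KT_1}\le C_Km(B)$ for every fixed $K$, with $C_K$ depending only on $K$.

To treat $T_2$, write it as four times the average, over all $P\subset\{1,\dots,p\}$, of the same sum restricted to $j\in P$ and $k\notin P$. Fix $P$ and condition on $Z_P$. When grouped by $k$, the terms are independent and bounded by $C$. Since the rows of $\Delta$ have norm at most one, their total conditional mean is at most
\[
\sum_{j\in P}\frac{w_j}{r_j}e^{-b_j^2/2}\le C\sum_{j\in P}w_jr_j\le CT_1 .
\]
With Jensen's inequality over $P$, this gives $\E e^{KT_2}\le\E e^{C_KT_1}$. Consequently $\log\E e^{K(T_1+T_2)}\le C_Km(B)$ for every fixed $K$. By \eqref{mart} and \eqref{cond}, the sum $\sum_j\zeta_j$ is controlled.
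\end{proof}

\subsection{Completion of the coupling}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume first that $\|\Sigma-I\|\le\delta$, and keep the notation of Section 4.2. Let $V=Z+W$, and let $V^1$ be the other of the two vectors $Z+Y$ and $Z+Y'$. Since $W$ may be either $Y$ or $Y'$, it suffices to prove $V\to_cV^1$. The two vectors already agree where $\eta_j=\dagger$. We construct a second copy $V^2$ of $V^1$ that matches each remaining coordinate with constant conditional probability.

\emph{Matching the labels.} Since $1+\log(1/m_\omega)\le Cn^2$, Lemma \ref{rare} gives \eqref{hyp} with $d_\omega=Cn^2$ and absolute $\beta,K$. Thus $\eta\to_c\eta^\circ$ by Lemma \ref{cover}. Draw $\eta^\circ$ from this coupling, conditionally independently of $(Z,Y,Y')$ given $\eta$.

\emph{Matching the values.} Let $\mathcal G$ be generated by $Y$, $Y'$, $\eta^\circ$ and all the pairs $(n_j,\lfloor n_jZ_j\rfloor)$. For fixed $W_j$, such a pair specifies, up to endpoints, an interval for $Z_j$ of length $1/n_j$. This interval lies in $[-n_j,n_j]$, and $b_j$ is constant on it. The conditional law of $(Y,Y')$ given $Z$ depends only on $(b_j)$, and $\eta$ is determined by $Y$, $Y'$ and the pairs. Hence, given $\mathcal G$, the $Z_j$ are independent standard normal variables conditioned to their intervals. The normal density varies by a factor of at most $e$ on each interval, so $V_j$ has conditional density at most $en_j$ on $J_{(n_j,l_j)}$.

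Given $\mathcal G$, and independently over $j$, let $\xi_j$ be uniform on $J_{\eta_j^\circ}$ and maximally coupled with $V_j$. If $\eta_j^\circ=\dagger$, let $\xi_j=\dagger$. When $\eta_j^\circ=\eta_j\ne\dagger$, the uniform density is $n_j/2$, so $\xi_j=V_j$ with probability at least $1/(2e)$, whatever the value of $V$. Therefore
\begin{equation}\label{xi}
\P\{\xi_j=V_j\mid Z,Y,Y'\}\ge c\quad\text{on }\{\eta_j\ne\dagger\}.
\end{equation}
The coordinates of $\xi$ are iid, and on $\R$ they have the subprobability density $g=\sum_\omega m_\omega(n/2)I_{J_\omega}$. If $x\in J_\omega$, then $|x|\le4n$ and $x^2\le x_\omega^2+12$. For each $n$, at most three intervals contain $x$. Hence
\begin{equation}\label{g}
g(x)\le Ce^{-x^2/4}\sum_{n\ge|x|/4}ne^{-\tau n^2}\le C\exp\Big\{-\Big(\frac14+\frac\tau{32}\Big)x^2\Big\}.
\end{equation}

\emph{Embedding $\xi$ in the target.} The law of $V^1$ is that of $U+G$, where $G\sim N(0,2(1-\delta)I)$ and $U$ is an independent centered Gaussian vector with $\Var(U_j)=2\delta$. Given $U$, the coordinates of $U+G$ are independent. Since $1/\{4(1-\delta)\}<1/4+\tau/32$, inequality \eqref{g} shows that the $j$th conditional density is at least $cg$ everywhere when $|U_j|\le1$.

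Draw $U$ independently of all previous variables. Then obtain each $V_j^2$ from $\xi_j$ by maximal coupling with this conditional law, using fresh randomness. The vector $V^2$ has the law of $V^1$. As $\P\{|U_j|\le1\}\ge1/2$, \eqref{xi} gives
\[
\P\{V_j^2=V_j\mid Z,Y,Y'\}\ge c\quad\text{on }\{\eta_j\ne\dagger\}.
\]
Choosing between $V^1$ and $V^2$ with a fair coin proves $V\to_cV^1$.

\emph{General $\Sigma$.} Lemma \ref{paving} gives at most $C\Lambda$ blocks $P$ with $\|\Sigma_{P,P}-I\|\le\delta$. Choose one uniformly at random and couple $X_P$ with $X_P'$ as above, in the desired direction. Draw the remaining coordinates of the two vectors independently from their conditional laws given $X_P$ and $X_P'$, respectively. Each coordinate then agrees with conditional probability at least $c/\Lambda$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{paving}]
Corollary 1.5 of Marcus, Spielman and Srivastava (2015) states the following. If $\sum_ju_ju_j^*=I$ and $\|u_j\|^2\le\alpha$, then for every positive integer $r$ the indices can be partitioned into $r$ sets $P$ with $\|\sum_{j\in P}u_ju_j^*\|\le(r^{-1/2}+\sqrt\alpha)^2$. Adding short vectors extends this to the case $\sum_ju_ju_j^*\le I$. In terms of Gram matrices, if $0\le M\le LI$ and $M_{jj}\le d$, there is a partition into $r$ sets with $\|M_{P,P}\|\le(\sqrt d+\sqrt{L/r})^2$.

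Let $t=\delta/5$. Taking $M=\Sigma$ and $r=\lceil\Lambda/t^2\rceil$ gives blocks with $\Sigma_{P,P}\le(1+3t)I$. Within each block, take $M=(1+3t)I-\Sigma_{P,P}$, $d=3t$, $L=2$ and $r=\lceil2/t\rceil$. The resulting sets $Q$ have $\|M_{Q,Q}\|\le8t$, so $(1-5t)I\le\Sigma_{Q,Q}\le(1+3t)I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
For fixed $z_j\in\B$, the function $(a_j)\mapsto\E\Phi(\sum_j\eps_ja_jz_j)$ is even and convex in each $a_j$. It is therefore nondecreasing in each $|a_j|$. Let $I_j=I\{\xi_j=\xi_j'\}$ under the given coupling. Using this monotonicity, then Jensen's inequality given $(\xi,M,\eps)$, and then monotonicity again, we get
\[
a\sum_j\eps_jg_j(\xi_j,M_j)\preceq\sum_j\eps_j\E[I_j\mid\xi]\,g_j(\xi_j,M_j)\preceq\sum_j\eps_jI_j\,g_j(\xi_j',M_j)\preceq\sum_j\eps_jg_j(\xi_j',M_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Theorem 1(i) of Chen, Dafnis and Paouris (2015), a form of the Brascamp--Lieb inequality, states that $\E\prod_jF_j(G_j)\le\prod_j\{\E F_j(G_j)^{p_j}\}^{1/p_j}$ for nonnegative $F_j$, provided that $\Cov(G)\le\operatorname{diag}(p_j\Var(G_j))$. Discard the coordinates of variance zero and take $p_j=6/\Var(G_j)\ge1$. With $Z_0\sim N(0,1)$, the left side of the lemma is at most
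\[
\sum_j\frac1{p_j}\log\Big(1+\E\big[e^{0.02Z_0^2}I\{|Z_0|\ge t_j/\sigma\}\big]\Big)\le2\sum_je^{-0.48\,t_j^2/\sigma^2}.\qedhere
\]
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\item Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.
\item Be\'ska, M. and Ciesielski, Z. (2006). Gebelein's inequality and its consequences. \emph{Banach Center Publ.} 72, 11--23.
\item Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
\item Bryc, W. and Smole\'nski, W. (1993). Moment conditions for almost sure convergence of weakly correlated random variables. \emph{Proc. Amer. Math. Soc.} 119, 629--635.
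\item Chekuri, C., Vondr\'ak, J. and Zenklusen, R. (2014). Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.} 43, 1831--1879.
\item Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689.
\item D\"uker, M.-C. and Zoubouloglou, P. (2024). Breuer--Major theorems for Hilbert space-valued random variables. arXiv:2405.11452.
\item Frankston, K., Kahn, J., Narayanan, B. and Park, J. (2021). Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194, 475--495.
\item Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21, 364--379.
\item Guo, Z. and Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. \emph{Stochastic Process. Appl.} 150. arXiv:1904.12897.
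\item Lancaster, H. O. (1957). Some properties of the bivariate normal distribution considered in the form of a contingency table. \emph{Biometrika} 44, 289--292.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 327--350.
\item Marton, K. (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24, 857--866.
\item Mendelson, S. (2015). Learning without concentration. \emph{J. ACM} 62, Article 21.
\item Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.
\item Mossel, E., Niles-Weed, J., Sun, N. and Zadik, I. (2025). A Bayesian proof of the spread lemma. \emph{Random Structures Algorithms} 66.
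\item Park, J. and Pham, H. T. (2024). On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. \emph{Ann. of Math.} 199, 1293--1321.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 167--241.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
\item Veraar, M. (2009). Correlation inequalities and applications to vector-valued Gaussian random variables and fractional Brownian motion. \emph{Potential Anal.} 30, 341--370.
\end{list}

\end{document}
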